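\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\al{\alpha}
\newcommand\del{\delta}
\newcommand\lam{\lambda}
\newcommand\sbt{\subset}
\renewcommand\S{\mathcal{S}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[An explicit generator for uniformly discrete translates]
{An explicit generator for uniformly discrete \\
translates in $L^p(\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
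We give a short, elementary proof of Lev's theorem that there are a
Schwartz function $f$ and a real sequence $\lambda_n = n + o(1)$ such that
every tail of the system $\{f(x-\lambda_n)\}_{n=1}^{\infty}$ spans
$L^p(\mathbb{R})$ for all $p>1$. The function $f$ is the Fourier transform
of $\exp(-t^2 - 1/\sin^2 \pi t)$. The proof also yields the extension of
the theorem to more general Banach function spaces.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
Can the translates of one function along a uniformly discrete set span the
space $L^p(\R)$? For $p>2$ the integers already suffice, as Atzmon and
Olevskii showed \cite{AO96}, while for $p=1$ no uniformly discrete set
does \cite{BOU06}. For $p=2$ the integers fail, but Olevskii \cite{Ole97}
proved that every sequence $n + \al_n$, $n \in \Z$, with
$0 \ne \al_n \to 0$ admits a generator. If the $\al_n$ decay
exponentially, then by the work of Olevskii and Ulanovskii there is a
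generator in the Schwartz class, not only for $p=2$ \cite{OU04} but for
all $p>1$ \cite{OU18a}, \cite{OU18b}.

Lev \cite{Lev25} found a Schwartz function $f$ and a one-sided sequence
$\lam_n = n + o(1)$ for which the translates span every $L^p(\R)$, $p>1$,
even after finitely many of them are discarded. His proof starts from
Landau's theorem \cite{Lan64} on exponentials that are complete on large
sets. A Baire category argument, adapted from \cite{AAG08}, then produces
auxiliary generators, and $f$ is obtained from them by successive
approximations. A second proof was given by Lev and Tselishchev
\cite[Section 4]{LT26}. It also rests on Landau's theorem, but replaces the
category argument by an inductively constructed series, and it yields a
nonnegative generator.

\subsection{}
In this note we prove Lev's theorem without Landau's theorem and without
any approximation process for the generator, which is given from the
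outset by a formula.

\begin{thm}
\label{thm:main}
The function
\begin{equation}
\label{eq:f}
f(x) = \int_{\R} \exp\Big( - t^2 - \frac{1}{\sin^2 \pi t} \Big)
e^{-2\pi i x t} \, dt
\end{equation}
belongs to the Schwartz class, and there are integers
$0 = N_1 < N_2 < \cdots$ such that, if
\begin{equation}
\label{eq:lam}
\lam_n = n + \frac1k, \qquad N_k < n \le N_{k+1}, \quad k = 1,2,\dots,
\end{equation}
then the translates $\{f(x-\lam_n)\}$, $n>N$, span $L^p(\R)$ for all $N$
and all $1<p<\infty$.
\end{thm}

Any sequence of the form \eqref{eq:lam} satisfies $\lam_n = n+o(1)$ and
$\lam_{n+1} - \lam_n \ge 1/2$, so this contains \cite[Theorem 1.1]{Lev25}.
The version for Banach function spaces, \cite[Theorem 5.1]{Lev25}, is
obtained at the same time (see Section~\ref{sec:translates}).

The proof has two steps. First, a direct estimate shows that $f$ can be
approximated by linear combinations of its own translates $f(x-n)$, $n>N$,
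for any $N$. Hence the $k$'th block in \eqref{eq:lam}, if long enough,
reproduces the single translate $f(x-1/k)$ with an error at most $k^{-k}$.
Second, nothing else needs to be approximated. A functional that
annihilates the system gives an entire function which is $O(k^{-k})$ at
the points $1/k$, and such a function vanishes identically.

Several ingredients come from earlier work. Generators whose Fourier
transforms have deep zeros at the integers and at infinity are due to
Olevskii and Ulanovskii \cite{OU04}, \cite{OU18a}, \cite{OU18b}, whose
argument also ends with an analytic function having a zero of infinite
order. Perturbations that are constant on long blocks go back to
\cite{Lan64}, and blocks perturbed by less than $1/k$ appear in
\cite{Lev25}. Our first step is a smooth version of a special case of
Szeg\H{o}'s theorem. What seems to be new is that this step, together with
the second one, is enough to prove the theorem. No result from these
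papers is used in the proof.


\section{Preliminaries}

We write $e_x(t) = e^{2\pi i x t}$ and
$\ft{\psi}(x) = \int_{\R} \psi(t) e_{-x}(t) \, dt$. The topology of the
Schwartz space $\S(\R)$ is given by the increasing sequence of norms
\[
\|\psi\|_m = \max_{0 \le j \le m} \, \sup_{t \in \R} \,
(1+|t|)^m |\psi^{(j)}(t)|, \qquad m = 0,1,2,\dots.
\]
By the Leibniz rule,
\begin{equation}
\label{eq:mod}
\|\psi e_x\|_m \le (1 + 2\pi |x|)^m \|\psi\|_m, \qquad x \in \R,
\end{equation}
so multiplication by $e_x$ is continuous on $\S(\R)$.

A temperate distribution is a linear functional $\al$ on $\S(\R)$ such
that $|\al(\psi)| \le C \|\psi\|_m$ for some $C$ and $m$. Its Fourier
transform is given by $\ft{\al}(\psi) = \al(\ft{\psi})$. We refer to
\cite[Chapter 7]{Rud91} for this material. The following fact is standard.

\begin{lem}
\label{lem:entire}
Let $\al$ be a temperate distribution, and let $\varphi$ be a smooth
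function with $\varphi^{(j)}(t) = O(e^{-t^2/2})$ for each $j \ge 0$. Then
$F(x) = \al(\varphi e_x)$ extends to an entire function. If $F=0$, then
$\al(\varphi \psi) = 0$ for all $\psi \in \S(\R)$.
\end{lem}

\begin{proof}
For any $R>0$ we have $(1+|t|)^l \le l! \, R^{-l} e^{R(1+|t|)}$, and hence
$\|t^l \varphi\|_m \le C_{m,R} \, (l+1)^m \, l! \, R^{-l}$. So the series
$\varphi e_x = \sum_{l \ge 0} (2\pi i x)^l \, t^l \varphi / l!$ converges
in $\S(\R)$ for every $x$, and applying $\al$ we get an everywhere
convergent power series for $F$. Next, Fourier inversion gives
$\varphi\psi = \int \ft{\psi}(x) \, \varphi e_x \, dx$, and the integral
converges in $\S(\R)$ by \eqref{eq:mod}. Thus
$\al(\varphi \psi) = \int \ft{\psi}(x) F(x) \, dx$.
\end{proof}


\section{Approximation by exponentials with integer frequencies}
\label{sec:integer}

From now on we let
\[
\varphi(t) = \exp\Big( - t^2 - \frac{1}{\sin^2 \pi t} \Big),
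\quad t \notin \Z,
\]
and $\varphi = 0$ on $\Z$. Outside $\Z$, each derivative of $\varphi$ is
$\varphi$ times a polynomial in $t$, $\cos \pi t$ and $1/\sin \pi t$. Such
a polynomial is $O(\varphi^{-1/2})$, so
\begin{equation}
\label{eq:deep}
|\varphi^{(j)}(t)| \le C_j
\exp\Big( - \frac{t^2}{2} - \frac{1}{2\sin^2 \pi t} \Big),
\qquad j = 0,1,2,\dots.
\end{equation}
In particular all the derivatives tend to zero at the integers, so
$\varphi$ is smooth on $\R$ and belongs to $\S(\R)$. Therefore the
function $f = \ft{\varphi}$ in \eqref{eq:f} is in $\S(\R)$ too.

For $N = 0,1,2,\dots$, let $V_N$ be the closed linear span in $\S(\R)$ of
the functions $\varphi e_n$, where $n$ runs over the integers greater than
$N$.

\begin{lem}
\label{lem:szego}
The function $\varphi$ belongs to $V_0$.
\end{lem}

For comparison, Szeg\H{o}'s theorem says that if $w \ge 0$ is integrable
on $[0,1]$ and $\int_0^1 \log w = -\infty$, then the constant $1$ lies in
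the closed span of $e_1, e_2, \dots$ in $L^2(w)$; see
\cite[Chapter 4]{Hof62}. We need convergence with all derivatives, and
obtain it from an explicit sequence of outer functions. Similar functions
were used for linear prediction by Dokuchaev \cite{Dok12}.

\begin{proof}[Proof of Lemma~\ref{lem:szego}]
For a positive integer $k$, put
\[
q_k(t) = \exp\Big( \frac{2kz}{r-z} \Big), \qquad
z = e^{2\pi i t}, \quad r = 1 + \frac1k.
\]
As a function of $z$, this is holomorphic in the disk $|z|<r$ and equal to
$1$ at the origin. Hence $q_k = 1 + \sum_{n \ge 1} a_n e_n$ with
exponentially decaying coefficients $a_n$, and by \eqref{eq:mod} we have
$\varphi q_k - \varphi \in V_0$. It is therefore enough to show that
$\varphi q_k \to 0$ in $\S(\R)$.

Since $|r-z|^2 = (r-1)^2 + 4r \sin^2 \pi t$ and
$k(r^2-1) = r+1 \le 2r$, we have
\begin{equation}
\label{eq:size}
\log |q_k(t)| = k \Re \Big( \frac{r+z}{r-z} - 1 \Big)
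= \frac{k(r^2-1)}{|r-z|^2} - k \le \frac{1}{2\sin^2 \pi t} - k.
\end{equation}
To estimate the derivatives, write $q_k = e^{2kv}$ with $v = z/(r-z)$.
Then $|v| \le k$ and $dv/dt = 2\pi i \, v(1+v)$. By induction,
$q_k^{(j)}/q_k$ is a fixed polynomial in $k$ and $v$ of total degree at
most $3j$, so
\begin{equation}
\label{eq:der}
|q_k^{(j)}(t)| \le C'_j \, k^{3j} |q_k(t)|,
\end{equation}
with $C'_j$ independent of $k$. We now expand the derivatives of
$\varphi q_k$ by the Leibniz rule and use \eqref{eq:deep},
\eqref{eq:size} and \eqref{eq:der}. The terms $1/(2\sin^2 \pi t)$ in the
exponents cancel, and we are left with
\[
\|\varphi q_k\|_m \le C''_m \, k^{3m} e^{-k} \,
\sup_{t \in \R} \, (1+|t|)^m e^{-t^2/2}.
\]
For each fixed $m$ this tends to zero as $k \to \infty$.
\end{proof}

\begin{cor}
\label{cor:tail}
The function $\varphi$ belongs to $V_N$ for every $N$.
\end{cor}

\begin{proof}
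Multiplication by $e_{N+1}$ maps $V_0$ into $V_{N+1}$, so
$\varphi e_{N+1} \in V_{N+1}$ by Lemma~\ref{lem:szego}. This means that
$V_N = V_{N+1}$. Hence all the spaces $V_N$ coincide with $V_0$.
\end{proof}


\section{Completeness of weighted exponentials}
\label{sec:weighted}

We now choose the sequence $\{\lam_n\}$ and prove the completeness in its
dual form.

\begin{thm}
\label{thm:weighted}
There is a sequence $\{\lam_n\}_{n=1}^{\infty}$ of the form \eqref{eq:lam}
with the following property. If $\al$ is a temperate distribution, and if
for some $N$ we have
\begin{equation}
\label{eq:ann}
\al(\varphi e_{\lam_n}) = 0, \qquad n > N,
\end{equation}
then $\supp(\al) \sbt \Z$.
\end{thm}

\begin{proof}
Let $N_1 = 0$, and suppose that $N_k$ has been chosen. We have
$\varphi \in V_{N_k}$ by Corollary~\ref{cor:tail}. Multiplying by
$e_{1/k}$, we see that there are an integer $N_{k+1} > N_k$ and scalars
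$c_n$ such that
\begin{equation}
\label{eq:block}
\Big\| \varphi e_{1/k} -
\sum_{N_k < n \le N_{k+1}} c_n \, \varphi e_{n + 1/k} \Big\|_k
\le k^{-k}.
\end{equation}
This defines the integers $N_k$, and with them the sequence
\eqref{eq:lam}.

Let $\al$ satisfy \eqref{eq:ann}, and fix $C$ and $m$ such that
$|\al(\psi)| \le C\|\psi\|_m$ on $\S(\R)$. By Lemma~\ref{lem:entire}, the
function $F(x) = \al(\varphi e_x)$ is entire. If $k$ is so large that
$k \ge m$ and $N_k \ge N$, then $\al$ annihilates the sum in
\eqref{eq:block}, and therefore
\[
|F(1/k)| \le C k^{-k}.
\]
But a nonzero entire function satisfies $F(1/k) \sim a k^{-d}$ as
$k \to \infty$, where $a \ne 0$ and $d$ is its order of vanishing at the
origin. Thus $F = 0$, and Lemma~\ref{lem:entire} gives
$\al(\varphi\psi) = 0$ for all $\psi \in \S(\R)$. Since $\varphi$ has no
zeros outside $\Z$, every smooth function with compact support in
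$\R \setminus \Z$ is of the form $\varphi\psi$. Hence
$\supp(\al) \sbt \Z$.
\end{proof}


\section{Completeness of translates}
\label{sec:translates}

\subsection{}
As in \cite{OU18b} and \cite{Lev25}, we consider Banach function spaces
$X$ on $\R$ with the following two properties:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\addtolength{\itemsep}{4pt}
\item $\S(\R)$ is a dense subspace of $X$, and the inclusion is
continuous. The elements of $X^*$ can then be identified with temperate
distributions.
\item The only $\beta \in X^*$ with $\supp(\ft{\beta}) \sbt \Z$ is
$\beta = 0$.
\end{enumerate}

\begin{thm}
\label{thm:banach}
Let $f$ be the function \eqref{eq:f}, and let $\{\lam_n\}$ be the sequence
from Theorem~\ref{thm:weighted}. If $X$ satisfies \textup{(i)} and
\textup{(ii)}, then the translates $\{f(x-\lam_n)\}$, $n>N$, span $X$ for
every $N$.
\end{thm}

\begin{proof}
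Suppose that $\beta \in X^*$ annihilates these translates. Since
$f(x-\lam_n)$ is the Fourier transform of $\varphi e_{\lam_n}$, the
distribution $\al = \ft{\beta}$ satisfies \eqref{eq:ann}. By
Theorem~\ref{thm:weighted} it is supported on $\Z$, so $\beta = 0$ by
(ii). The assertion now follows from the Hahn--Banach theorem.
\end{proof}

\subsection{}
To deduce Theorem~\ref{thm:main} it remains to recall the following known
fact (compare \cite{Beu51} and \cite[Proposition 5.2]{Lev25}), which we
prove for the reader's convenience.

\begin{prop}
\label{prop:lp}
Properties \textup{(i)} and \textup{(ii)} hold for $X = L^p(\R)$,
$1<p<\infty$.
\end{prop}

\begin{proof}
Property (i) is clear. Let $g \in L^q(\R)$, $1/p + 1/q = 1$, with
$\supp(\ft{g}) \sbt \Z$, and let $\psi$ be a smooth function supported in
some interval $[-L,L]$, $L \in \Z$. Take a smooth function $\chi$
supported in $[-\frac12,\frac12]$ and equal to $1$ near the origin, and
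set $\chi_\del(t) = \sum_{|l| \le L} \chi((t-l)/\del)$, $0<\del<1$. Then
$\psi - \psi\chi_\del$ vanishes in a neighborhood of $\Z$, so by the
H\"older and Young inequalities,
\[
|\ft{g}(\psi)| = |\ft{g}(\psi \chi_\del)|
\le \|g\|_{L^q} \|\ft{\psi}\|_{L^1} \|\ft{\chi}_\del\|_{L^p}.
\]
Here $\|\ft{\chi}_\del\|_{L^p} \le
(2L+1) \, \del^{1-1/p} \|\ft{\chi}\|_{L^p}$, which tends to zero with
$\del$ because $p>1$. Hence $\ft{g} = 0$, and so $g=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark*}
The same proof gives a positive generator for the spaces $L^p(\R)$, in
line with the refinement in \cite{LT26}. Indeed, we only used that
$\varphi$ is smooth, satisfies \eqref{eq:deep} and has no zeros outside
$\Z$. Let $h$ be the smooth $1$-periodic function equal to
$\exp(-\pi^2/\cos^2 2\pi s)$ for $|s|<\frac14$ and to zero for
$\frac14 \le |s| \le \frac12$, and let $w = h \ast h$ be the convolution
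on $\R/\Z$. Then $w$ is even, and is positive outside $\Z + \frac12$. For
$0 \le t < \frac12$, the integral $w^{(j)}(t) = \int h^{(j)}(s) h(t-s)\,ds$
involves only the points $t - \frac14 < s < \frac14$, where
$0 < \cos 2\pi s \le \pi(1-2t) \le \pi \cos \pi t$. As
$h^{(j)} = O(h^{1/2})$, it follows that
$|w^{(j)}(t)| \le C_j \exp(-1/(2\cos^2 \pi t))$. We may therefore take
$\varphi(t) = e^{-(t-1/2)^2} w(t-\frac12)$. Then
\[
e^{\pi i x} \ft{\varphi}(x) =
\sqrt{\pi} \sum_{n \in \Z} \ft{h}(n)^2 e^{-\pi^2 (x-n)^2} > 0,
\]
since the Fourier coefficients $\ft{h}(n)$ are real and not all zero, and
the factor $e^{\pi i x}$ has no effect on the completeness of translates
in $L^p(\R)$.
\end{remark*}


\begin{thebibliography}{OU18b}

\bibitem[AAG08]{AAG08}
E. Abakumov, A. Atzmon, S. Grivaux,
Cyclicity of bicyclic operators and completeness of translates.
Math. Ann. \textbf{341} (2008), 293--322.

\bibitem[AO96]{AO96}
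A. Atzmon, A. Olevskii,
Completeness of integer translates in function spaces on $\R$.
J. Approx. Theory \textbf{87} (1996), 291--327.

\bibitem[Beu51]{Beu51}
A. Beurling,
On a closure problem.
Ark. Mat. \textbf{1} (1951), 301--303.

\bibitem[BOU06]{BOU06}
J. Bruna, A. Olevskii, A. Ulanovskii,
Completeness in $L^1(\R)$ of discrete translates.
Rev. Mat. Iberoam. \textbf{22} (2006), 1--16.

\bibitem[Dok12]{Dok12}
N. Dokuchaev,
Predictors for discrete time processes with energy decay on higher
frequencies.
IEEE Trans. Signal Process. \textbf{60} (2012), 6027--6030.

\bibitem[Hof62]{Hof62}
K. Hoffman,
Banach spaces of analytic functions.
Prentice-Hall, 1962.

\bibitem[Lan64]{Lan64}
H. J. Landau,
A sparse regular sequence of exponentials closed on large sets.
Bull. Amer. Math. Soc. \textbf{70} (1964), 566--569.

\bibitem[Lev25]{Lev25}
N. Lev,
Completeness of uniformly discrete translates in $L^p(\R)$.
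J. Anal. Math. \textbf{155} (2025), 391--400. arXiv:2401.15588.

\bibitem[LT26]{LT26}
N. Lev, A. Tselishchev,
Completeness of sparse, almost integer and finite local complexity
sequences of translates in $L^p(\R)$.
J. Fourier Anal. Appl. (2026), doi:10.1007/s00041-026-10244-z.
arXiv:2502.10041.

\bibitem[Ole97]{Ole97}
A. Olevskii,
Completeness in $L^2(\R)$ of almost integer translates.
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 987--991.

\bibitem[OU04]{OU04}
A. Olevskii, A. Ulanovskii,
Almost integer translates. Do nice generators exist?
J. Fourier Anal. Appl. \textbf{10} (2004), 93--104.

\bibitem[OU18a]{OU18a}
A. Olevskii, A. Ulanovskii,
Discrete translates in $L^p(\R)$.
Bull. Lond. Math. Soc. \textbf{50} (2018), 561--568.

\bibitem[OU18b]{OU18b}
A. Olevskii, A. Ulanovskii,
Discrete translates in function spaces.
Anal. Math. \textbf{44} (2018), 251--261. arXiv:1612.00811.

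\bibitem[Rud91]{Rud91}
W. Rudin,
Functional analysis, 2nd edition.
McGraw-Hill, 1991.

\end{thebibliography}

\end{document}
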